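\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{qst}{Question}
\numberwithin{equation}{section}

\newcommand{\V}{\mathsf{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title{The Near-Extremals of Minkowski's Quadratic Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equality cases of Minkowski's quadratic inequality were characterized
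by Shenfeld and van Handel. We ask how close, in the Hausdorff metric,
three convex bodies with deficit $\delta$ must be to an equality case. We
show that no power of $\delta$ bounds this distance, in any dimension
$n\ge3$. In Minkowski's original setting $n=3$, we prove that the equality
condition holds up to an error of order $(\log\frac1\delta)^{-10/9}$, and
that this order is optimal. An exact equality case lies within the same
distance, up to a power of $\log\log\frac1\delta$. We also obtain sharp
power laws for the cap body problem in $\R^3$ and for a weaker form of the
equality condition in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History of the problem}

Minkowski \cite{Min03} proved in 1903 that the mixed volumes of any three
convex bodies in $\R^3$ satisfy
\begin{equation}\label{eq:mink}
  \V(K,L,M)^2\ge\V(K,K,M)\,\V(L,L,M).
\end{equation}
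When $K$ is the unit ball $B$ and $L=M$, this is the inequality
$\mathrm{S}^2\ge6\pi\,\mathrm{W}\,\Vol$ between the surface area, mean width
and volume of $M$. Its extremals are the cap bodies of balls, as was claimed
by Minkowski and proved by Bol \cite{Bol43}. A description of all extremals
of \eqref{eq:mink} was conjectured by Schneider \cite{Sch85} and
established, in every dimension, by Shenfeld and van Handel \cite{SvH22}.
Once the extremals are known, one may ask whether they are stable.

\begin{qst}
If $K,L,M$ nearly attain equality in \eqref{eq:mink}, how far are they from
bodies that attain it exactly?
\end{qst}

By compactness, the distance tends to zero with the deficit. For the
isoperimetric and Brunn--Minkowski inequalities it is bounded by a power of
the deficit \cite[\S7.2]{Sch14}. We will see that this fails for
\eqref{eq:mink}, where the rate is logarithmic.

\subsection{Setting and results}

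Let $n\ge3$. For convex bodies $K,L,M$ in $\R^n$, let $\cM$ stand for $n-2$
copies of $M$. Minkowski's quadratic inequality states that the
\emph{deficit}
$$
  \Delta=\Delta(K,L,M):=\V(K,L,\cM)^2-\V(K,K,\cM)\,\V(L,L,\cM)
$$
is nonnegative. We call the triple \emph{extremal} if $\Delta=0$. Let $h_K$
be the support function of $K$. Let $G(M)$ be the set of \emph{$1$-extreme}
unit normals of $M$, that is, of unit vectors that are not a sum of three
linearly independent outer normals at one boundary point. The main theorem
of \cite{SvH22} reads as follows.

\begin{thm}[{\cite[Theorem 2.2]{SvH22}}]\label{thm:svh}
Suppose that $M$ has nonempty interior and $\V(L,L,\cM)>0$. Then $\Delta=0$
if and only if $h_K=h_{aL+v}$ on $G(M)$ for some $a\ge0$ and $v\in\R^n$.
\end{thm}

Our main result is the optimal quantitative form of this theorem in $\R^3$.
If $\Delta\le\delta$, then after moving $M$ by
$O((\log\frac1\delta)^{-10/9})$, the identity $h_K=h_{aL+v}$ holds on $G(M)$
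with a uniform error of the same order. This order cannot be improved. By
moving $K$ and $L$ as well, and losing a power of $\log\log\frac1\delta$, we
reach an exact extremal. The precise statements, and those that hold in all
dimensions, are given in section \ref{sec:main}.

\subsection{Some key ideas}

We explain informally where the exponent $10/9$ comes from. Let $n=3$ and
$f=h_K-h_{aL+v}$, and restrict all support functions to an affine plane.
Equality means that the convex function $h_M$ is affine on each component of
$\{f\ne0\}$. A small deficit makes $h_M$ nearly affine on each component of
$\{|f|>\eta\}$, and we must make it exactly affine there.

Doing so on one component can affect the others. If a convex function is
affine on an open set, it is affine on the convex hull of that set. Should
the hull meet a second component, the same affine function must be used
there too. The hull then grows, and the process repeats. The slopes of $h_M$
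can increase geometrically along such a chain, so that a chain of length $T$
amplifies an error of size $e^{-cT}$ into a visible one.

Two effects limit $T$. If each component protrudes by $b$ from the hull of
its predecessors, then $T\lesssim b^{-3/2}$. On the other hand, a difference
of support functions has at most $O(b\eta^{-3/2})$ bumps of height $\eta$
and width $b$. The two bounds agree at $b=\eta^{3/5}$, which gives
$\log\frac1\delta\approx T\approx\eta^{-9/10}$. Both are attained
simultaneously by bumps placed along a suitable spiral.

\subsection{Organization of this paper}

Section \ref{sec:main} states the results and section \ref{sec:pre} collects
background. In section \ref{sec:proj} we control $f$ on every projection of
$M$ and deduce our two power laws. The logarithmic upper bounds are proved
in sections \ref{sec:flat} and \ref{sec:exact}. The spiral is constructed in
section \ref{sec:lower}.

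\section{The near-extremals of Minkowski's quadratic inequality}
\label{sec:main}

\subsection{Main results}

Fix $0<r<R$, and let $\cK$ be the class of convex bodies in $\R^n$ that
contain $rB$ and are contained in $RB$. Throughout, $c$ and $C$ are positive
constants that depend only on $n,r,R$ and may change from line to line. We
write $d_H$ for the Hausdorff metric, and define the distance to the
extremals as
$$
  \mathsf{d}(K,L,M):=\inf_{\Delta(K',L',M')=0}
  \max\{d_H(K,K'),\,d_H(L,L'),\,d_H(M,M')\}.
$$

\begin{thm}[\textbf{Uniform stability}]\label{thm:uniform}
Let $n=3$, and let $K,L,M\in\cK$ satisfy $\Delta\le\delta$, where
$0<\delta\le c$. Then there are $a>0$, $v\in\R^3$ and a convex body $M'$
with
\begin{equation}\label{eq:uniform}
  d_H(M,M')+\sup_{u\in G(M')}|h_K(u)-h_{aL+v}(u)|
  \le C\Big(\log\frac1\delta\Big)^{-10/9}.
\end{equation}
\end{thm}

It is necessary to let $M$ move: smoothing $M$ changes the deficit
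arbitrarily little, but turns $G(M)$ into the whole sphere.

\begin{thm}[\textbf{Distance to the extremals}]\label{thm:dist}
Under the same assumptions,
$$
  \mathsf{d}(K,L,M)\le
  C\bigg(\frac{\log\log(1/\delta)}{\log(1/\delta)}\bigg)^{10/9}.
$$
\end{thm}

The next result shows that Theorem \ref{thm:uniform} is optimal up to the
constant, and that the exponent in Theorem \ref{thm:dist} is optimal. It
also excludes a power law in every dimension.

\begin{thm}[\textbf{Optimality}]\label{thm:lower}
Let $n\ge3$, $r=\frac12$ and $R=n+32$. For every $0<\delta\le c$ there are
$K,L,M\in\cK$ with $\Delta\le\delta$ such that
$$
  \mathsf{d}(K,L,M)\ge c\Big(\log\frac1\delta\Big)^{-10/9},
$$
and such that the left side of \eqref{eq:uniform} obeys the same lower bound
for all $a\ge0$, $v\in\R^n$ and convex bodies $M'$.
\end{thm}

Power laws do hold if we ask for less. Theorem \ref{thm:svh} implies that,
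for an extremal triple, any line that misses $M$ can be separated from $M$
in a direction where $h_K=h_{aL+v}$. This property is stable in every
dimension.

\begin{thm}[\textbf{Separation of lines}]\label{thm:lines}
Let $n\ge3$ and $K,L,M\in\cK$. There are $a>0$ and $v\in\R^n$ with the
following property. For $0<s\le1$, every line at distance at least $s$ from
$M$ lies in a hyperplane $\{\ip{\cdot}{u}=t\}$ with $|u|=1$, $t>h_M(u)$ and
$$
  |h_K(u)-h_{aL+v}(u)|^2\le C\Delta/s^{n-2}.
$$
\end{thm}

Thus the distance $s$ and the error can both be taken of order
$\Delta^{1/n}$. A power law also holds in the case $L=M$ treated by Bol.
Recall that $M'\subset\R^3$ is a \emph{cap body} of $K'\subseteq M'$ if
$h_{M'}=h_{K'}$ on $G(M')$.

\begin{thm}[\textbf{Cap bodies}]\label{thm:cap}
Let $n=3$, $\delta>0$, and let $K,M\in\cK$ satisfy $\Delta(K,M,M)\le\delta$.
Then $M$ is within Hausdorff distance $C\delta^{1/3}$ of a cap body of
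$aK+v+tB$ for some $a\ge r/R$, $v\in\R^3$ and $0\le t\le C\delta^{1/3}$.
\end{thm}

In particular, a body $M\in\cK$ with
$\mathrm{S}^2-6\pi\,\mathrm{W}\,\Vol\le\delta$ is within $C\delta^{1/3}$ of a
cap body of a ball.

Two questions are left open. We do not know whether the iterated logarithm
in Theorem \ref{thm:dist} is needed, and we have no explicit upper bound on
$\mathsf{d}(K,L,M)$ for $n\ge4$.

\subsection{Examples and prior work}

The exponents $1/n$ and $1/3$ above are optimal for the class $\cK$.

\begin{example}
Let $K=[-1,1]^n$ and $L=M=\{x\in K:\sum_ix_i\le n-\varepsilon\}$, and let
$\varepsilon\to0$. Then $\Vol(M+tK)=2^n(1+t)^n-\varepsilon^n/n!$, so that
$\Delta=2^n\varepsilon^n/n!$. Denote by $x_F$ and $n_F$ the centroid and the
normal of a facet $F$ of $M$. We claim that there are no $a\ge0$, $v$ and
unit vectors $u_F$ such that, for all $F$,
$$
  \ip{x_F}{u_F}\ge h_M(u_F)-o(\varepsilon),\qquad
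  |h_K(u_F)-h_{aL+v}(u_F)|\le(1+a)\,o(\varepsilon).
$$
The first condition forces $u_F=n_F+o(\varepsilon)$ for the $2n$ large facets
and $u_F=n_F+o(1)$ for the small one. The second condition for the large
facets then gives $|a-1|+|v|=o(\varepsilon)$. It therefore fails for the
small facet, because $h_K(u)-h_M(u)=\varepsilon\min_iu_i$ on the positive
orthant.

Now take for each $F$ a line parallel to $F$ through $x_F+sn_F$, where
$s=o(\varepsilon)$. The claim shows that the distance and the error in
Theorem \ref{thm:lines} cannot both be $o(\Delta^{1/n})$. If an extremal
triple were within distance $s/2$ of $(K,L,M)$, then Theorem \ref{thm:lines},
applied to that triple and these lines, would again contradict the claim.
Hence $\mathsf{d}(K,L,M)\ge c\Delta^{1/n}$. For $n=3$ this shows that the
exponent in Theorem \ref{thm:cap} is optimal, since its cap body $M'$ yields
the extremal triple $(K+\frac taB,M',M')$.
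\end{example}

Theorem \ref{thm:svh} has been extended to the Alexandrov--Fenchel
inequality, for polytopes by Shenfeld and van Handel \cite{SvH23} and for
arbitrary convex bodies by Xiong and Zou \cite{XZ26}. The classical stability
estimates for that inequality concern regular reference bodies, for which
$K$ and $L$ are homothetic in every equality case; see \cite{Sch90} and
\cite[\S7.6]{Sch14}. A stability question for cap bodies was studied by
Sangwine-Yager \cite{SY91}.

The results closest to ours are the integral estimates
\cite[Theorems 6.1 and 7.1]{SvH22} and \cite[Theorem 1.2]{XZ26}. In our
setting, the last of these bounds $\int|h_K-h_{aL+v}|\,dS_{Q,\cM}$ by
$C\sqrt\Delta$, uniformly over convex bodies $Q\subseteq B$. The mixed area
measures $S_{Q,\cM}$ depend on $M$ and can be arbitrarily small on large
parts of $G(M)$. Such estimates therefore give neither a uniform bound nor a
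nearby extremal. An estimate of this type is the first step of our proof, and
Theorem \ref{thm:lower} shows that its polynomial rate is necessarily lost in
passing to the Hausdorff metric.

\section{Preliminaries}\label{sec:pre}

We use \cite{Sch14} as a general reference. Support functions are viewed as
$1$-homogeneous functions on $\R^n$. In dimension at least two, a
$1$-homogeneous function that is locally convex away from the origin is a
support function. We write $F(K,u)$ for the face of $K$ with outer normal
$u$, and $K|E$ for the orthogonal projection on a subspace $E$.

Mixed area measures satisfy $n\V(K,Q,\cM)=\int h_K\,dS_{Q,\cM}$. They
annihilate linear functions and depend weakly continuously on the bodies.
Like mixed volumes, they extend by linearity to differences of support
functions. For a unit vector $e$, the measure $(n-1)S_{[0,e],\cM}$ is the
surface area measure $S_{M|e^\perp}$ of $M|e^\perp$ in $e^\perp$
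\cite[\S5.3]{Sch14}. The support of $S_M=S_{M,\cM}$ lies in the closure of
$G(M)$ \cite[Theorem 4.5.3]{Sch14}.

Two descriptions of $G(M)$ follow directly from its definition. If $0$ is an
interior point of $M$, then $u\in G(M)$ if and only if $u/h_M(u)$ is not in
the relative interior of a two-dimensional convex subset of the polar body
$M^\circ$. If $n=3$, then $u\notin G(M)$ if and only if $h_M$ is linear near
$u$.

If $M$ is of class $C^\infty_+$, then for smooth functions $\phi,\psi$ on the
sphere
\begin{equation}\label{eq:parts}
  \int\phi\,dS_{\psi,\cM}
  =\int\big\{\phi\psi\Tr A-\ip{A\nabla\phi}{\nabla\psi}\big\}\,d\omega,
  \qquad A:=\frac{\cof(\nabla^2h_M+h_MI)}{n-1}>0.
\end{equation}
Here $\nabla$ and $\omega$ are the covariant derivative and the surface
measure of the sphere; see \cite[\S6.1]{SvH22}. Finally, we need the weak
stability theorem of \cite{SvH22}. The values of $a$ and of the constant are
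the ones given in its proof.

\begin{thm}[{\cite[Theorem 6.1]{SvH22}}]\label{thm:weak}
Let $K,L,M\in\cK$ be of class $C^\infty_+$, and let
$a=\V(K,M,\cM)/\V(L,M,\cM)$. Then there is $v\in\R^n$ such that
$$
  \Delta\ge\frac{r^2\,\V(L,L,\cM)}{n^2(n-1)R^2}
  \int(h_K-h_{aL+v})^2\,\frac{dS_M}{h_M}.
$$
\end{thm}

\section{An estimate on projections}\label{sec:proj}

The deficit enters our upper bounds only through the following estimate. It
is a quadratic version, for Minkowski's inequality, of the estimate of Xiong
and Zou quoted above.

\begin{prop}\label{prop:trace}
Let $K,L,M\in\cK$. There are $a\in[r/R,R/r]$ and $|v|\le C$ such that
$f:=h_K-h_{aL+v}$ satisfies $\int f^2\,dS_{Q,\cM}\le C\Delta$ for every convex
body $Q\subseteq B$. In particular,
\begin{equation}\label{eq:proj}
  \int f^2\,dS_{M|e^\perp}\le C\Delta\qquad\text{for all }e\in S^{n-1}.
\end{equation}
\end{prop}

\begin{proof}
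By approximation, and passing to a convergent subsequence of the pairs
$(a,v)$, we may assume that all bodies are of class $C^\infty_+$. Take $a,v$
from Theorem \ref{thm:weak}, so that $\int f^2dS_M\le C\Delta\le C$. The
bounds on $a$ follow from monotonicity of mixed volumes. The bound on $v$
follows from $\int|\ip vu|\,S_M(du)=2|v|\Vol_{n-1}(M|v^\perp)\ge c|v|$.
Minimizing over $a$ in the middle expression gives
$$
  \V(f,f,\cM)=\V(K,K,\cM)-2a\V(K,L,\cM)+a^2\V(L,L,\cM)
  \ge-\frac{\Delta}{\V(L,L,\cM)}.
$$

We substitute $k=f/h_M$, as in \cite{KM22}, and set
$$
  I=\int\ip{A\nabla k}{\nabla k}\,d\omega,\qquad J=\int k^2\Tr A\,d\omega .
$$
Subtracting \eqref{eq:parts} for the pair $(f,f)$ from \eqref{eq:parts} for
the pair $(k^2h_M,h_M)$ yields
$$
  \int h_M^2\ip{A\nabla k}{\nabla k}\,d\omega
  =\int f^2\,\frac{dS_M}{h_M}-n\V(f,f,\cM),
$$
so $I\le C\Delta$. By \eqref{eq:parts} and the Cauchy--Schwarz inequality,
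$$
  \bigg|\int k^2\,dS_{\psi,\cM}-\int k^2\psi\Tr A\,d\omega\bigg|
  \le2\|\nabla\psi\|_\infty\sqrt{IJ}.
$$
The choice $\psi=h_M$ gives $rJ\le C\Delta+2R\sqrt{IJ}$, and hence
$J\le C\Delta$. The choice $\psi=h_Q$ then gives
$\int k^2dS_{Q,\cM}\le C\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lines}]
Take $a,v,f$ as above. Write the line as $x+\R e$ with $x\in e^\perp$, and let
$W=\{u\in S^{n-1}\cap e^\perp:\ip xu>h_M(u)\}$. By \eqref{eq:proj}, it
suffices to show that $S_{M|e^\perp}(W)\ge cs^{n-2}$.

Moving $x$ toward the origin shrinks $W$, so we may assume
$\dist(x,M|e^\perp)=s$. The rays in $e^\perp$ from $x$ through the interior of
$rB$ then fill a solid angle at least $c$. Each enters $M|e^\perp$ at a point
all of whose unit normals lie in $W$. Radial projection onto the sphere of
radius $s$ about $x$ is $1$-Lipschitz on the set of these entry points. Hence
that set has $(n-2)$-dimensional measure at least $cs^{n-2}$.
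\end{proof}

In $\R^3$, the estimate \eqref{eq:proj} says that $h_M$ is nearly linear
wherever $f$ is not small.

\begin{lem}\label{lem:arc}
Let $n=3$, $\tau>0$, $u\in S^2$ and $z\in\R^3$. Suppose that
$|f(w)|>\tau|w|$ for all $w$ in the segment $[u,z]$. Then
$$
  h_M(z)\le\ip yz+C\Delta\tau^{-2}|z|\qquad\text{for all }y\in F(M,u).
$$
\end{lem}

\begin{proof}
Choose a unit vector $e\perp u,z$. The segment misses the origin, so it
projects radially onto an arc $\gamma$ of $S^2\cap e^\perp$. By
\eqref{eq:proj}, $S_{M|e^\perp}(\gamma)\le C\Delta\tau^{-2}$. This is the
length of the boundary arc of $M|e^\perp$ with normals in $\gamma$. That arc
contains the projections of $y$ and of any $y'\in F(M,z)$, and
$h_M(z)-\ip yz=\ip{y'-y}z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
Apply the preceding results to the triple $(M,K,M)$, so that
$f=h_M-h_{K_0}$ with $K_0=aK+v$. Let $\varepsilon$ be a large constant
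multiple of $\delta^{1/3}$. We may assume $\varepsilon\le1$, as the claim is
otherwise trivial. Then Theorem \ref{thm:lines} with $s=\varepsilon$ gives
$|f(u)|\le\varepsilon$, and Lemma \ref{lem:arc} with $\tau=\varepsilon$ has
error at most $\varepsilon|z|$.

We first show that $f\ge-C\varepsilon$. Suppose $\mu x\in K_0$, where $\mu>1$
and $x$ is a boundary point of $(1+\varepsilon/r)M$. A line through $x$ in a
supporting plane of this body has distance at least $\varepsilon$ from $M$.
So there is a unit vector $u$ with $\ip xu>h_M(u)$ and
$\varepsilon\ge\mu\ip xu-h_M(u)\ge(\mu-1)r$. Thus
$K_0\subseteq(1+C\varepsilon)M$, as required.

For each component $U$ of $\{f>2\varepsilon\}\subseteq S^2$, choose $u_U\in U$
and $y_U\in F(M,u_U)$. For $j=1,2$, the convex cone
$$
  W_j=\{z:\ip{y_U}z>h_{K_0}(z)+j\varepsilon|z|\}
$$
contains $u_U$, and $f(z)>j\varepsilon|z|$ on it. Hence
$W_2\cap S^2\subseteq U$. By Lemma \ref{lem:arc}, we have
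$h_M\le\ip{y_U}{\cdot}+\varepsilon$ on $W_1\cap S^2$. Therefore
$f\le2\varepsilon$ on the boundary of this set, and so $U\subseteq W_1$.

Let $K'=K_0+2\varepsilon B$, and let $M'$ be the closed convex hull of $K'$
and all the points $y_U$. Outside the components we have
$h_{M'}=h_{K'}=h_M+O(\varepsilon)$. On a component $U$ we have
$h_{M'}=\max\{h_{K'},\ip{y_U}{\cdot}\}\in[h_M-\varepsilon,h_M]$. Thus
$d_H(M,M')\le C\varepsilon$. Moreover, $h_{M'}$ is locally linear wherever it
exceeds $h_{K'}$, so $M'$ is a cap body of $K'$.
\end{proof}

\section{A flattening theorem}\label{sec:flat}

In this section we make $h_M$ exactly linear near every point where $f$ is not
small, by adding finitely many vertices to $M$. Here and in section
\ref{sec:exact}, $n=3$ and $K,L,M\in\cK$. We take $a,v$ from Proposition
\ref{prop:trace} and write $L_0=aL+v$, so that $f=h_K-h_{L_0}$ is
$C$-Lipschitz. The parameter $\eta>0$ is sufficiently small in terms of
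$r,R$, and $\tau:=\eta^6$. Define
\begin{align*}
  V_0&:=\{u\in S^2:|f(u)|\ge\eta\},\\
  V_1&:=\{u\in S^2:|f|\ge2\tau\text{ on the chord }[u,u']
  \text{ for some }u'\in V_0\}\supseteq V_0.
\end{align*}
The larger set $V_1$ is needed only for Theorem \ref{thm:dist}.

\begin{thm}\label{thm:flat}
There is a constant $C_0$ such that the following holds both for
$(V,\Lambda)=(V_0,1)$ and for $(V,\Lambda)=(V_1,\eta^{-7})$. If
$$
  \Delta\le(2\Lambda)^{-C_0\eta^{-9/10}},
$$
then there is a finite set $X\subset(1+\eta)M$ such that, for every $u\in V$,
the function $\ip{\cdot}u$ has a unique maximizer on $X$, and its maximum
exceeds $h_M(u)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Define $\eta$ by $\delta=2^{-C_0\eta^{-9/10}}$, take $X$ from the first case of
Theorem \ref{thm:flat}, and let $M'=\conv(M\cup X)$. Then
$d_H(M,M')\le R\eta$. As $h_{M'}$ is linear near each point of $V_0$, we have
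$|f|<\eta$ on $G(M')$.
\end{proof}

\subsection{Counting scales}

The size of the bumps of $f$ is measured by the caps of an auxiliary body. Let
$s:=\eta/12$, and define for $u\in S^2$
\begin{gather*}
  N:=K+L_0+\conv(K\cup L_0)+B,\\
  N_u:=\{y\in N:\ip yu\ge h_N(u)-s\},\qquad D_u:=N_u-N_u.
\end{gather*}
Since $B$ is a summand of $N$, the symmetric convex body $D_u$ contains
$\pm su$ and the disc $\sqrt s\,B\cap u^\perp$.

\begin{lem}\label{lem:caps}
If $u\in V_0$ and $h_{D_u}(w)\le s/4$, then $|w|\le\frac12$ and
$|f|\ge\eta/4$ on $[u-w,u+w]$.
\end{lem}

\begin{proof}
The bound on $|w|$ follows from the preceding remark. Let $y\in F(N,u)$,
$y'\in N$ and $t=\ip{y-y'}u$. By convexity, $y'-y\in\max\{1,t/s\}D_u$. For
$|\theta|\le2$ it follows that
$\ip{y'-y}{u+\theta w}\le-t+\max\{s,t\}\le s$. Thus
$0\le h_N-\ip y\cdot\le s$ on $[u-2w,u+2w]$.

Write $y$ as a sum of points of the four summands of $N$, each with outer
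normal $u$. This splits $h_N-\ip y\cdot$ into four nonnegative terms that
vanish at $u$. Consequently
$$
  |f|=2h_{\conv(K\cup L_0)}-h_K-h_{L_0}
$$
differs by at most $2s$ on $[u-2w,u+2w]$ from a linear function $\ell$ with
$\ell(u)\ge\eta$. In particular $\ell(u\pm2w)\ge-2s$. On $[u-w,u+w]$ we
therefore have $\ell\ge\eta/2-s$ and $|f|\ge\eta/2-3s=\eta/4$.
\end{proof}

The next lemma is the source of the exponent. Its proof uses two classical
devices: adding a unit ball before counting, as in \cite{Dud74}, and packing
Macbeath regions near the boundary of a convex body \cite{Mac52,ELR70,BL88}.

\begin{lem}\label{lem:count}
Let $u_1,\ldots,u_T\in S^2$ and $\nu_k\in\frac8sD_{u_k}$ satisfy
$$
  \ip{\nu_k}{u_k}=1,\qquad\ip{\nu_k}{u_l}\le\tfrac14\quad\text{for all }l<k.
$$
Then $T\le C\eta^{-9/10}$.
\end{lem}

\begin{proof}
Let $b=\eta^{3/5}$. We count two kinds of indices separately.

\textbf{Step 1: indices with $|\nu_k|\le1/b$.} Let $z_k$ be the radial
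projection of $u_k$ on the boundary of $[-1,1]^3$. As $1\le|z_k|\le\sqrt3$, we
have $\ip{\nu_k}{z_k-z_l}\ge\frac12$ for $l<k$. So $z_k$ has distance at least
$b/2$ from $\conv\{z_l:l<k\}$. Fix a facet of the cube, and add the points
$z_k$ in that facet one at a time. In the plane of the facet, consider the sum
of their convex hull and the unit disc. Each new point adds to this set a cap
of depth $b/2$ of a unit disc, which has area at least $cb^{3/2}$. The total
area is bounded, so there are at most $Cb^{-3/2}=C\eta^{-9/10}$ such indices.

\textbf{Step 2: indices with $|\nu_k|>1/b$.} Write $D_k=D_{u_k}$. This body
contains $su_k$, the disc $\sqrt s\,B\cap u_k^\perp$, and the vector
$s\nu_k/8$, whose component in $u_k^\perp$ has length at least $s/(16b)$.
Therefore $\Vol(D_k)\ge cs^{5/2}/b$.

Let $\xi_k$ be the centroid of $N_{u_k}$. Since
$\xi_k-N_{u_k}\subseteq3(N_{u_k}-\xi_k)$, we have
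$\xi_k+\frac14D_k\subseteq N_{u_k}$. We claim that the sets
$R_k:=\xi_k+\frac18D_k$ have bounded overlap. Fix a point $\xi$ and let
$Q=(N-\xi)\cap(\xi-N)$. If $\xi\in R_k$, then $\frac18D_k\subseteq Q$, so that
$h_Q$ is a norm and $\nu_k\in\frac{64}sQ$. Hence
$$
  h_Q(u_k)\le h_N(u_k)-\ip\xi{u_k}\le s,\qquad
  h_Q(u_k-u_l)\ge\frac s{64}\ip{\nu_k}{u_k-u_l}\ge\frac{3s}{256}
  \quad(l<k).
$$
The vectors $u_k$ with $\xi\in R_k$ are thus $\frac{3s}{256}$-separated in a
ball of radius $s$ of a three-dimensional normed space. Their number is
bounded by an absolute constant, which proves the claim.

Each $R_k$ consists of points of $N$ within distance $s$ of $\partial N$. So
$\sum_k\Vol(D_k)\le Cs$, and there are at most
$Cbs^{-3/2}\le C\eta^{-9/10}$ indices of the second kind.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flat}}

Let $d:=(2\Lambda)^{-C_0\eta^{-9/10}/2}$, where $C_0\ge1$ is chosen below, and
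let $O:=\{z\in\R^3:|f(z)|>\tau|z|\}$. As $\Delta\le d^2$ and $\eta$ is small,
Lemma \ref{lem:arc} gives
\begin{equation}\label{eq:lin}
  h_M(z)\le\ip yz+d\qquad\text{if }u\in S^2,\ y\in F(M,u),\ |z|\le4,\
  [u,z]\subset O.
\end{equation}
For $u\in V$, define
$$
  E(u):=\{w:\tfrac12\le|u+w|\le2,\ [u-w/\Lambda,u+w]\subset O\},
$$
and note that $0\in E(u)$. We say that a finite set $X$ \emph{captures} $u$ if
$\ip\cdot u$ has a unique maximizer $x$ on $X$, and
$\ip x{u+w}>h_M(u+w)$ for all $w\in E(u)$. We call $X\subset(1+\eta)M$
\emph{admissible} if every $u\in V$ is either captured or satisfies
$\ip xu<h_M(u)$ for all $x\in X$.

The empty set is admissible. Given an admissible set $X$ and $u_*\in V$, we
will add one point to $X$ so that it stays admissible, captured points stay
captured, and all points of $V$ within distance $\eta^7$ of $u_*$ are
captured. After finitely many such steps all of $V$ is captured, which proves
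the theorem.

\medskip
\textbf{Step 1: finding a gap.} Fix $y\in F(M,u_*)$ and let
$$
  p_0:=h_M-\ip y\cdot,\qquad p:=h_{\conv(M\cup X)}-\ip y\cdot,
$$
so that $0\le p_0\le p$. For $u\in V$ put $\nu(u)=x-y$, where $x$ is the
maximizer on $X$ if $u$ is captured, and any point of $F(M,u)$ otherwise.
Using \eqref{eq:lin} in the second case, we obtain
\begin{equation}\label{eq:nu}
  \ip{\nu(u)}\cdot\le p,\qquad\ip{\nu(u)}u=p(u),\qquad
  \ip{\nu(u)}{u+w}\ge-d\quad\text{for }w\in E(u).
\end{equation}

Suppose that $u_1,\ldots,u_T\in V_0$ satisfy $p(u_1)\ge d$ and
$p(u_k)\ge4p(u_{k-1})$, and put $\nu_k=\nu(u_k)/p(u_k)$. If
$h_{D_{u_k}}(w)\le s/4$, then $\pm w\in E(u_k)$ by Lemma \ref{lem:caps}, so
$|\ip{\nu_k}w|\le2$ by \eqref{eq:nu}. This means that
$\nu_k\in\frac8sD_{u_k}$. The other hypotheses of Lemma \ref{lem:count} also
follow from \eqref{eq:nu}, so $T\le C\eta^{-9/10}$. Consequently, the values
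of $\log(p+d)$ on $V_0$ are covered by $C\eta^{-9/10}$ intervals of unit
length.

In the case $V=V_1$, let $u\in V_1$ and let $u'\in V_0$ be as in the definition
of $V_1$. Put $w=(1+1/\Lambda)(u'-u)$. Since $f$ is Lipschitz and
$1/\Lambda=\eta\tau$, we have $w\in E(u)$ and $-w\in E(u')$. As
$(\Lambda+1)u'=u+\Lambda(u+w)$, it follows from \eqref{eq:nu} that
$$
  p(u')+d\ge\frac{p(u)+d}{\Lambda+1},
$$
and the same holds with $u,u'$ exchanged.

In both cases, therefore, the values of $\log(p+d)$ on $V$ are covered by
$C\eta^{-9/10}$ intervals of length $C\log(2\Lambda)$. Let $C_1=1+R+10/r$. If
$C_0$ is large enough, we can choose $t\in[3C_1\Lambda d,\eta]$ such that
\begin{equation}\label{eq:gap}
  p(u)+d\notin\Big[\frac t{C_1\Lambda},\,C_1t\Big]\qquad\text{for all }u\in V.
\end{equation}

\textbf{Step 2: adding a point.} We add $x_*:=(1+t)y$ to $X$. Let $u\in V$. If
$p(u)+d>C_1t$, then $\ip{x_*}u\le\ip yu+Rt<h_{\conv(M\cup X)}(u)$. So the
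status of $u$ does not change.

Otherwise $p(u)+d<t/(C_1\Lambda)$ by \eqref{eq:gap}, and we claim that $u$ is
now captured. First,
$$
  \ip{x_*}u-h_{\conv(M\cup X)}(u)=t\ip yu-p(u)\ge tr-2p(u)>0,
$$
so $x_*$ is the unique maximizer. Next, let $w\in E(u)$ and $y'\in F(M,u)$, and
put $\ell=\ip{y'-y}\cdot$. By \eqref{eq:lin}, we have $0\le p_0\le\ell+d$ at
both $u-w/\Lambda$ and $u+w$. The first point gives
$\ell(w)\le\Lambda(\ell(u)+d)$. As $\ell(u)=p_0(u)\le p(u)$, the second gives
$$
  p_0(u+w)\le(\Lambda+1)(p(u)+d)\le2t/C_1.
$$
Hence
$$
  \ip{x_*}{u+w}-h_M(u+w)=th_M(u+w)-(1+t)p_0(u+w)
  \ge\frac{tr}2-\frac{4t}{C_1}>0.
$$
This proves the claim. Thus $X\cup\{x_*\}$ is admissible, and captured points
stay captured.

Finally, let $u\in V$ with $|u-u_*|\le\eta^7$ be a point that $X$ did not
capture. Then $[u_*,u]\subset O$, so $p(u)=p_0(u)\le d$ by \eqref{eq:lin}.
Therefore $p(u)+d<t/(C_1\Lambda)$, and $u$ is now captured. \qed

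\section{Construction of exact extremals}\label{sec:exact}

In this section we prove Theorem \ref{thm:dist}. Having flattened $M$, we must
change $K$ and $L_0$ so that they agree exactly in the remaining $1$-extreme
directions. Where the two bodies have nearby support points, this is done by
adding a common piece to both. We will show that everywhere else the
$1$-extreme directions form well separated great circle arcs, which can be
treated one at a time.

Define $\eta$ by $\delta=(2\eta^{-7})^{-C_0\eta^{-9/10}}$. Then
$\eta\le C(\log\log\frac1\delta/\log\frac1\delta)^{10/9}$, so it suffices to
find an extremal triple within distance $C\eta$.

\subsection{The structure of the $1$-extreme directions}

Take $X$ from the second case of Theorem \ref{thm:flat}, discard its points
that are not the maximizer for any $u\in V_1$, and set
$$
  M':=\conv((1-\eta)M\cup X).
$$
Then $d_H(M,M')\le R\eta$ and $G(M')\cap V_1=\varnothing$.

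The maximizer is a locally constant function on $V_1$. If $u,u'$ are as in the
definition of $V_1$, then $V_1$ contains the radial projection of $[u,u']$ and
the spherical disc of radius $c\eta$ about $u'$. It follows that the normal
cone of $M'$ at each $x\in X$ contains a ball of radius $c\eta$ centered at a
unit vector.

The common piece is $Z:=(K+2\eta B)\cap(L_0+2\eta B)$. On $S^2$, define
$$
  q:=\max\{h_K,h_{L_0}\}-h_Z,\qquad\Omega:=\{q>-\eta/2\},\qquad
  \Gamma:=G(M')\cap\{q\ge0\},
$$
with $q\equiv+\infty$ if $Z$ is empty. The set $\Gamma$ is compact, and its
$c\eta$-neighborhood lies in $\Omega$. If $x\in K$ and
$\dist(x,L_0)\le\eta$, then $x+\eta B\subseteq Z$. Therefore
\begin{equation}\label{eq:far}
  u\in\Omega,\ x\in K,\ \ip xu\ge\max\{h_K(u),h_{L_0}(u)\}-\tfrac\eta2
  \quad\Longrightarrow\quad\dist(x,L_0)>\eta,
\end{equation}
and the same holds with $K,L_0$ exchanged. It follows that
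\begin{equation}\label{eq:inV}
  \Omega\cap\{|f|\ge2\tau\}\subseteq V_1 .
\end{equation}
Indeed, let $u\in\Omega$ with, say, $f(u)\ge2\tau$, and let $x\in F(K,u)$. The
concave function $\ip x\cdot-h_{L_0}\le f$ equals $f(u)$ at $u$, and by
\eqref{eq:far} it exceeds $\eta$ at some unit vector $u'$. So $u'\in V_0$ and
$f\ge2\tau$ on $[u,u']$. In particular, \eqref{eq:inV} shows that $|f|<2\tau$
on $\Gamma$.

\begin{lem}\label{lem:straight}
There is $\rho\ge c\eta^2$ such that, within distance $\rho$ of any
$u\in\Gamma$, the set $G(M')$ coincides with a great circle
$S^2\cap(x_+-x_-)^\perp$, where $x_\pm\in X$.
\end{lem}

\begin{proof}
Let $\mu=\max\{h_K(u),h_{L_0}(u)\}$, and let $K^*,L^*$ be the parts of $K,L_0$
in the halfspace $\{\ip\cdot u\ge\mu-\eta/4\}$. By \eqref{eq:far} these convex
sets are more than $\eta$ apart. As they lie in a slab of width $\eta/4$, there
is a unit vector $e\perp u$ with $\ip{x-x'}e\ge\eta/2$ for all $x\in K^*$ and
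$x'\in L^*$. Let $e'\perp u,e$ be a unit vector, and consider the rectangle
$$
  P=\{u+te+t'e':|t|\le c_1\eta,\ |t'|\le c_2\eta^2\}.
$$
If $c_1$ is small, then $P$ projects radially into $\Omega$, and
$F(K,z)\subseteq K^*$ and $F(L_0,z)\subseteq L^*$ for $z\in P$. Hence $f$
increases in direction $e$ at rate at least $\eta/2$ on $P$. If $c_2$ is small
compared to $c_1$, then $\pm f>4\tau$ on the side $t=\pm c_1\eta$.

The sets $P_\pm=\{z\in P:\pm f(z)\ge4\tau\}$ are therefore connected, and by
\eqref{eq:inV} they project radially into $V_1$. So there are $x_\pm\in X$ such
that, for all $z\in P_\pm$, the point $x_\pm$ is the unique maximizer of
$\ip\cdot z$ on $X$ and $\ip{x_\pm}z>h_M(z)$. The remaining set
$P_0=P\setminus(P_+\cup P_-)$ has length at most $16\tau/\eta=16\eta^5$ along
each line in direction $e$. On $P_0$ we thus have
$\ip{x_+}\cdot\ge h_M-C\eta^5>(1-\eta)h_M$. It follows that
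$h_{M'}=\max_{x\in X}\ip x\cdot$ on all of $P$.

Let $P'$ be the rectangle $P$ shrunk by a factor $2$ about $u$, and suppose
that $x\in X$ attains this maximum at some $z\in P'$. The normal cone of $M'$
at $x$ contains $z$ and a ball $u'+c\eta B$ with $|u'|=1$. So it contains
$z+\theta(u'+c\eta B)$ for every $\theta>0$. Taking $\theta$ to be a small
multiple of $\eta^2$ and projecting radially, we see that the cone contains a
disc of radius $c\eta^3$ in $P$. Such a disc does not fit in $P_0$, so
$x\in\{x_+,x_-\}$. Thus $h_{M'}=\max\{\ip{x_+}\cdot,\ip{x_-}\cdot\}$ on $P'$.
Finally, $x_+\ne x_-$ because $u\in G(M')$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dist}}

Let $g$ and $h$ be the support functions of
$$
  \conv(K\cup Z)+\eta B\qquad\text{and}\qquad L':=\conv(L_0\cup Z)+\eta B.
$$
On $S^2$ they are within $3\eta$ of $h_K$ and $h_{L_0}$, respectively. Moreover
$|g-h|\le|f|$, and $g=h$ where $q\le0$. Hence
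\begin{equation}\label{eq:gh}
  g=h\text{ on }G(M')\setminus\Gamma,\qquad|g-h|\le2\tau\text{ on }\Gamma.
\end{equation}

Lemma \ref{lem:straight} partitions $\Gamma$ into finitely many sets
$\Gamma_E$, indexed by the planes $E$ of the great circles. In the open
$\rho$-neighborhood $U_E\subseteq S^2$ of $\Gamma_E$, the set $G(M')$ coincides
with $E\cap S^2$, and $\Gamma\cap U_E=\Gamma_E$. So the sets $\Gamma_E$ are
compact and at mutual distance at least $\rho$. Choose smooth functions
$\beta_E:S^2\to[0,1]$ that equal $1$ on $\Gamma_E$, are supported within
distance $\rho/3$ of $\Gamma_E$, and satisfy
$\|\beta_E\|_{C^2}\le C\rho^{-2}$. As $\tau\rho^{-2}\le C\eta^2$, the functions
$\eta\pm2\tau\beta_E$ are support functions. Therefore $g\pm2\tau\beta_E$ are
the support functions of convex bodies $K_E^\pm$.

Consider the function on $E\cap S^2$ that equals $h$ on $U_E$ and $g$ off
$\Gamma_E$. It is well defined by \eqref{eq:gh}. Being locally a support
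function, it is the support function of a convex body $Y_E\subset E$. By
\eqref{eq:gh} again, $K_E^-|E\subseteq Y_E\subseteq K_E^+|E$. The body
$$
  K_E:=K_E^+\cap(Y_E+E^\perp)
$$
therefore lies between $K_E^-$ and $K_E^+$, and $K_E|E=Y_E$. So $h_{K_E}=g$ off
$\supp\beta_E$, and $h_{K_E}=h$ on $G(M')\cap U_E$.

The supports of the $\beta_E$ are disjoint. Hence $g+\sum_E(h_{K_E}-g)$ is
locally a support function, and so is the support function of a convex body
$K'$. We have $d_H(K,K')\le4\eta$ and $h_{K'}=h_{L'}$ on $G(M')$. By Theorem
\ref{thm:svh}, the triple $(K',(L'-v)/a,M')$ is extremal. It lies within
distance $C\eta$ of $(K,L,M)$. \qed

\section{The lower bound}\label{sec:lower}

It remains to prove Theorem \ref{thm:lower}. We first construct the bodies in
$\R^3=\mathbb{C}\times\R$, by prescribing their support functions on the plane
$\mathbb{C}\times\{1\}$. Products with a cube then give examples in every
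dimension.

\subsection{The spiral}

Let $m$ be a large integer; asymptotic notation refers to $m\to\infty$. Set
\begin{gather*}
  \eta=m^{-10},\qquad p=m^5-1,\qquad\alpha=\frac{2\pi m^2}p,\qquad
  b=\frac{\alpha^2}2,\qquad\varepsilon=\frac{12b}{m^3},\\
  \zeta=e^{\varepsilon+i\alpha},\qquad J=\lfloor2/\varepsilon\rfloor,\qquad
  \lambda=\frac{21}{20}.
\end{gather*}
Thus $b\asymp m^{-6}$ and $J\asymp m^9$. The points $\zeta^j$ lie on a spiral
that makes one turn in about $m^3$ steps. Define the convex function
$$
  \varphi:=\max\{0,\ell_0,\ldots,\ell_J\},\qquad
  \ell_j(z):=\lambda^{j-J}\big(\operatorname{Re}(\zeta^{-j}z)-1\big).
$$
For $z=e^{s+i\theta}$ we use the coordinates
$$
  \xi=\frac{p\theta}{2\pi},\qquad\Psi=s-12b\xi .
$$
Fix smooth functions $B_1,B_2:\R\to[0,1]$ as follows: $B_1$ is supported in
$[\frac32,\frac{21}2]$ and equals $1$ near $[2,10]$, while $B_2$ is supported
in $[-\frac1{24},\frac1{24}]$ and equals $1$ near $0$. Using the branch
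$|\theta|<\pi$, let
$$
  \beta(z):=B_1(\Psi/b)B_2(\xi),\qquad
  \beta_j(z):=\beta(\zeta^{-j}z)\quad(0\le j\le J).
$$
On $\supp\beta$ we have $b\le s\le11b$ and $\theta=o(\alpha)$. Let $U$ be a
connected open neighborhood of the real segment $[e^{2b},e^{10b}]$ on which
$\beta=1$, and let $U_j=\zeta^jU$.

The next two lemmas show that $\varphi$ is affine on each bump, and that the
bumps form a chain.

\begin{lem}\label{lem:cells}
On $\supp\beta_j$ we have $\ell_j>0$ and $\ell_j>\ell_l$ for all $l\ne j$. In
particular, these supports are disjoint.
\end{lem}

\begin{proof}
For $e^{s+i\theta}\in\supp\beta$, let
$A_k=e^{s-k\varepsilon}\cos(\theta-k\alpha)-1$. Then $A_0=s+o(b)>0$, and we
must show that $\lambda^kA_k<A_0$ for $0<|k|\le J$.

If $k\ge\frac{23}{24}m^3$, then $k\varepsilon>s$ and $A_k<0$. If $k\le-m$, then
$\lambda^kA_k\le e^3\lambda^{-m}=o(b)$. For the other $k$ with $|k|\ge4$, the
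angle $\theta-k\alpha$ has distance at least $(4-o(1))\alpha$ from
$2\pi\mathbb{Z}$, and $s-k\varepsilon\le(11+o(1))b$. So
$A_k\le(11-16+o(1))b<0$. Finally, if $1\le|k|\le3$, then $A_k=s-k^2b+o(b)$, and
$\lambda^k(s-k^2b)\le s-b/2$ for $b\le s\le11b$.
\end{proof}

\begin{lem}\label{lem:chain}
For $m^3<j\le J$, the set $U_j$ meets
$\conv(U_{j-1}\cup U_{j+1-m^3}\cup U_{j-m^3})$.
\end{lem}

\begin{proof}
Divide by $\zeta^j$ and use the affine coordinates
$(\operatorname{Im}z/\alpha,(\operatorname{Re}z-1)/b)$. We have
$m^3\alpha=2\pi+o(\alpha)$ and $m^3\varepsilon=12b$. So the points
$\zeta^{-1}e^{10b}$, $\zeta^{1-m^3}e^{10b}$ and $\zeta^{-m^3}e^{10b}$ tend to
$(-1,9)$, $(1,-3)$ and $(0,-2)$. The point $e^{2b}$ tends to $(0,2)$, which is
interior to this triangle.
\end{proof}

Fix a smooth function $\chi:\mathbb{C}\to[0,1]$ that equals $1$ for $|z|\le2$
and is supported in $|z|\le e$. It will start the chain. The choice of $p$
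lines the bumps up along the level curves of $\Psi$. This allows a single
function to compensate the concavity of all of them.

\begin{lem}\label{lem:dc}
There are $\kappa>0$, independent of $m$, and convex bodies $K,L$ between
$\frac12B$ and $2B$ with the following properties. Their support functions are
smooth on $S^2$ and equal $h_B$ outside the cone over $\{|z|\le9\}\times\{1\}$,
and $f:=h_K-h_L$ satisfies
$$
  f(z,1)=\kappa\eta\Big(\chi(z)+\sum_{j=0}^J\beta_j(z)\Big).
$$
\end{lem}

\begin{proof}
Let $T=p\varepsilon=(12-o(1))bm^2$. Replacing $\theta$ by $\theta+2\pi$ changes
$\Psi$ by $-m^3T$, and replacing $z$ by $\zeta z$ changes it by
$\varepsilon-12bm^2=-T$. So $\Psi$ is well defined modulo $T$, and
$\Psi\in[0,12b]+T\mathbb{Z}$ on the support of every $\beta_j$.

On $\frac12\le|z|\le9$, the first two derivatives of $\Psi$ are $O(1)$, and
those of $\xi$ are $O(m^5)$. Since $\eta b^{-2}=O(m^2)$ and $\eta m^{10}=1$,
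estimating the mixed term by the Cauchy--Schwarz inequality gives
$$
  \nabla^2(\eta\beta_j)\ge-Cm^2\,\nabla\Psi\otimes\nabla\Psi-CI.
$$
Let $w$ be a smooth $T$-periodic function with $0\le w\le m^2$ that equals
$m^2$ on $[0,12b]$ and is supported in $[-b,13b]+T\mathbb{Z}$. Its mean
$\bar w$ is at most $2$. Let $H$ be the $T$-periodic solution of
$H''=w-\bar w$ with $H(0)=0$; both $H$ and $H'$ are $O(1)$. Fix a smooth cutoff
$\chi_1\ge0$ that equals $1$ on $1\le|z|\le8$, where all the bumps lie, and is
supported in $\frac12<|z|<9$. Then
$$
  \nabla^2(\chi_1H(\Psi))\ge\chi_1w(\Psi)\,\nabla\Psi\otimes\nabla\Psi-CI.
$$

Let $g$ be a large constant multiple of $\chi_1H(\Psi)$. As the bumps have
disjoint supports, both $g$ and $g+\eta(\chi+\sum_j\beta_j)$ are $O(1)$, are
supported in $|z|\le9$, and have Hessian at least $-CI$. Multiply them by a
small constant $\kappa$ and add them to $h_B(z,1)=\sqrt{1+|z|^2}$. The results
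are convex, and we take them as $h_L(z,1)$ and $h_K(z,1)$.
\end{proof}

Let $P$ be the octahedron with vertices $\pm(2,0,0)$, $\pm(0,2,0)$,
$\pm(0,0,30)$. Write $\ell_j(z)=\ip{y_j}{(z,1)}$, so that $|y_j|\le\sqrt2$, and
define
$$
  M:=P+\tfrac1m\conv\{0,y_0,\ldots,y_J\}.
$$
Then $B\subseteq M\subseteq32B$, $M\to P$, and $h_M(z,1)=30+\varphi(z)/m$ for
$|z|\le15$. Near the facet normals of $P$ we have $h_K=h_L=h_B$. For
$Y\subset\R^3$, write $\tilde Y=Y\times[-1,1]^{n-3}$. The bodies
$\tilde K,\tilde L,\tilde M$ belong to $\cK$ for $r=\frac12$ and $R=n+32$.

\begin{lem}\label{lem:deficit}
We have $\Delta(\tilde K,\tilde L,\tilde M)\le e^{-cm^9}$.
\end{lem}

\begin{proof}
Let $Y\in\{K,L,M\}$. For a smooth function $\psi$ on $S^2$, we have
$3\V(\psi,Y,M)=\int h_M\,dS_{\psi,Y}$. The signed measure $S_{\psi,Y}$ is
supported in $\supp\psi$, annihilates linear functions, and has total variation
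at most $C\|\psi\|_{C^2}$. By Lemma \ref{lem:cells}, the terms $\beta_j$
therefore contribute nothing to $\V(f,Y,M)$. On $\supp\chi$, the function
$\ell_j$ can be positive only if $j\varepsilon<1$, so there
$0\le\varphi\le C\lambda^{-1/\varepsilon}$. Thus $|\V(f,Y,M)|\le e^{-cm^9}$.

Next, let $\tilde f=h_{\tilde K}-h_{\tilde L}$. In the polynomial identity
$$
  \Vol_n(\tilde M+t\tilde K+(t'-t)\tilde L)
  =(2+2t')^{n-3}\,\Vol_3(M+tK+(t'-t)L),
$$
compare the coefficients of $tt'$ and of $t^2$. This expresses
$\V(\tilde f,\tilde L,\tilde\cM)$ and $\V(\tilde f,\tilde f,\tilde\cM)$ as fixed
linear combinations of the three numbers $\V(f,Y,M)$. The deficit equals
$\V(\tilde f,\tilde L,\tilde\cM)^2-
\V(\tilde f,\tilde f,\tilde\cM)\V(\tilde L,\tilde L,\tilde\cM)$, so the claim
follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

We will show that, for all large $m$, the conditions
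\begin{equation}\label{eq:close}
  d_H(\tilde M,M')\le\sigma,\qquad
  |h_{\tilde K}-h_{a\tilde L+v}|\le(1+a)\sigma\quad\text{on }G(M')
\end{equation}
with $a\ge0$ imply $\sigma\ge c\eta$. This bounds the left side of
\eqref{eq:uniform} from below. It also bounds
$\mathsf{d}(\tilde K,\tilde L,\tilde M)$ from below, because an extremal triple
within a small distance $\sigma$ yields \eqref{eq:close} by Theorem
\ref{thm:svh}. The theorem then follows from Lemma \ref{lem:deficit}, on taking
the least $m$ with $e^{-cm^9}\le\delta$.

Suppose, to the contrary, that \eqref{eq:close} holds with $\sigma=o(\eta)$
along a sequence $m\to\infty$.

\medskip
\textbf{Step 1: normalization.} We have $M'\to\tilde P$. By weak continuity of
surface area measures, there are points $w_i\in G(M')$ that converge to the
facet normals $n_i$ of $\tilde P$. For $(u,u')\in\R^3\times\R^{n-3}$ we have
$\tilde f(u,u')=f(u)=O(\eta|u|)$, and $f$ vanishes near the facet normals of
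$P$. So $\tilde f(w_i)=o(\eta)$ and $h_{\tilde L}(w_i)\to1$. Thus
\eqref{eq:close} gives
$$
  |(a-1)h_{\tilde L}(w_i)+\ip v{w_i}|\le(1+a)\,o(\eta).
$$
The vectors $(1,n_i)$ span $\R^{n+1}$, so $|a-1|+|v|=o(\eta)$. Consequently
$\tilde f=o(\eta)$ uniformly on $G(M')$.

\medskip
\textbf{Step 2: reduction to $\R^3$.} Let $M''=\{x\in\R^3:(x,0)\in M'\}$. As
$(1-\sigma)\tilde M\subseteq M'\subseteq(1+\sigma)\tilde M$, we have
$d_H(M,M'')\le C\sigma$. The polar of $M''$ is the projection of $(M')^\circ$ on
$\R^3$. Given $u\in G(M'')$, let $w$ be an extreme point of the fiber of
$(M')^\circ$ over $u/h_{M''}(u)$. Then $w$ is a boundary point of
$(M')^\circ$. It is not the center of a two-dimensional disc in $(M')^\circ$:
such a disc would either project injectively, contradicting $u\in G(M'')$, or
meet the fiber in a segment centered at $w$. So $w/|w|\in G(M')$. Since
$|w|\le C$ and $h_{M''}(u)\le C$, Step 1 shows that $f=o(\eta)$ uniformly on
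$G(M'')$.

\medskip
\textbf{Step 3: propagation.} We have $f(z,1)\ge\kappa\eta$ on the disc $|z|<2$
and on each $U_j$. By Step 2, the convex function $\psi(z)=h_{M''}(z,1)$ is
affine on each of these connected open sets. Let $\ell$ be the affine function
that it equals on the disc. Then $\psi\ge\ell$ everywhere, so the set
$\{\psi=\ell\}$ is convex. It contains $U_j$ for $j\le m^3$, as these sets lie
in the disc. If it contains $U_l$ for all $l<j$, then it meets $U_j$ by Lemma
\ref{lem:chain}. On the open set $U_j$ the function $\psi-\ell$ is then affine,
nonnegative and somewhere zero, so it vanishes there. By induction,
$\psi=\ell$ on $U_J$.

On the other hand, $\psi=30+\varphi/m+O(\sigma)$ for $|z|\le9$. As $\varphi=0$
on the unit disc, it follows that $\ell=30+O(\sigma)$ for $|z|\le9$. At the
point $\zeta^Je^{2b}\in U_J$ we have $\varphi\ge2b$. Hence
$b/m\le C\sigma=o(m^{-10})$, which contradicts $b\asymp m^{-6}$. \qed

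\end{document}
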